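\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}

\begin{document}

\title[Poincar\'e metrics and complements of limit sets]
{Transverse Poincar\'e metrics and convexity of complements of limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deroin, Dupont and Kleptsyn considered holomorphic foliations on compact
K\"ahler surfaces having only hyperbolic singularities and no foliation cycle.
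They showed that the complement of the limit set is a modification of a Stein
space, provided the limit set is thin for Brownian motion. We give a short proof
of this theorem, which also shows that thinness is unnecessary. The exhaustion
function is given by one formula involving the Poincar\'e metrics of local leaf
spaces. Their curvature provides the convexity transverse to the leaves, and
their invariance under coverings takes care of the singular points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Saturated sets and the convexity of their complements}
A complex manifold is \emph{strongly pseudoconvex} if it has a smooth exhaustion
function which is strictly plurisubharmonic outside a compact set. By the
solution of the Levi problem \cite{Grauert,Narasimhan}, see also
\cite[\S 2]{Pet}, such a manifold is a \emph{modification of a Stein space}: it
maps properly and holomorphically onto a Stein space, isomorphically outside the
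preimage of a finite set.

We are interested in this property for the complement of a closed set $K$
saturated by a holomorphic foliation $\FF$. In the projective plane one can rely
on Takeuchi's theorem \cite{Takeuchi}; see \cite[Lemma 3.2]{Gehlawat} for a
recent instance. On other manifolds, positivity has to come from the normal
bundle $N_\FF$. Brunella obtained strong pseudoconvexity when $K$ contains no
singular point and $N_\FF$ has positive curvature around $K$, first for real
hypersurfaces \cite{Bru08} and then in general \cite{Bru10}. For Levi-flat
hypersurfaces in surfaces, Canales \cite{Canales} derived the required
positivity from the dynamics. Deroin, Dupont and Kleptsyn \cite{DDK} then treated
limit sets, which can be fractal and can pass through singular points.

\subsection{Main result}
The hypothesis of \cite{DDK} on the foliation is the following.

\medskip
\textit{$(*)$ All the singularities of $\FF$ are hyperbolic, and $\FF$ has no
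foliation cycle.}
\medskip

On a compact K\"ahler surface, such a foliation directs a unique harmonic current
of mass one, by a theorem of Dinh, Nguyen and Sibony \cite{DNS}. Its support
$\LL$ is the \emph{limit set} of $\FF$.

\begin{theorem}\label{t:main}
Let $S$ be a compact K\"ahler surface and let $\FF$ be a holomorphic foliation on
$S$ satisfying $(*)$, with limit set $\LL$. Then $S\setminus\LL$ is strongly
pseudoconvex. In particular, it is a modification of a Stein space.
\end{theorem}

This is \cite[Theorem 1.1]{DDK}, without the assumption made there that $\LL$ is
\emph{thin}, meaning that a Brownian path on a transversal almost surely leaves
$\LL$ at once. In particular, the application to Riccati foliations given in
\cite{DDK} no longer depends on the solution of Ahlfors' measure conjecture.

The proof in \cite{DDK} has four steps. The curvature of $N_\FF$ is made positive
along the leaves. It is then made very large near the singular points, using the
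vanishing of Lelong numbers. Next it is made positive across the leaves, using
thinness and Dirichlet eigenvalues. Finally, local functions built from Euclidean
distances to $\LL$ are patched together. Near a separatrix these functions
disagree by a bounded amount, which the second step serves to absorb.

We keep the \emph{first step}, and prove it in Section \ref{s:positivity}. We
replace the other three by a \emph{second step}, which is the following
criterion.

\begin{theorem}\label{t:criterion}
Let $\FF$ be a holomorphic foliation on a compact complex surface $S$ and let $K$
be a closed saturated set. Assume that
\begin{enumerate}
\item every singular point $p\in K$ is hyperbolic, and the germ of $K$ at $p$ is
not contained in the union of the two separatrices;
\item $N_\FF$ has a smooth hermitian metric whose curvature is positive along the
leaves at the regular points of $K$, and positive definite at the singular points
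of $K$.
\end{enumerate}
Then $S\setminus K$ is strongly pseudoconvex.
\end{theorem}

Let $\Theta$ and $v$ be the curvature and the transverse area form of that
metric. Locally, $\FF$ is defined outside $K$ by a submersion to a hyperbolic
Riemann surface. Write the pull-back of the Poincar\'e area form as $e^hv$. Then
$h$ tends to $+\infty$ at $K$ and satisfies
\[
\ddb h=\Theta+e^hv .
\]
The first term is positive along the leaves, and the second is huge across them.
Hence $h$ is strictly plurisubharmonic near $K$, whatever the size of $K$.
Moreover the Poincar\'e metric is invariant under coverings, so it is not affected
by the monodromy around a separatrix. The local functions $h_j$ therefore agree
asymptotically at \emph{every} regular point of $K$, and a sum
$\sum_j\chi_j^2e^{Nh_j}$, with cut-off functions $\chi_j$ and $N$ large, is the
desired exhaustion.

\subsection{Sources of the arguments}
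Section \ref{s:positivity} is a condensed form of the proof of
\cite[Theorem 3.1]{DDK}, which goes back to Deroin and Kleptsyn \cite{DK} and uses
duality in the manner of Sullivan \cite{Sullivan}. The changes there are only in
the presentation. The elliptic curve attached to a singular point is also used in
\cite{DDK}. Comparing a transverse metric which blows up on $K$ with a metric on
$N_\FF$ is Brunella's idea. When $K$ is a real hypersurface, his local functions
in \cite[\S 2]{Bru08}, defined by Riemann mappings, are our $h_j$ up to
normalization. For fractal sets, \cite{Bru10} and \cite{DDK} use Euclidean
distances instead. The patching inequality of Section \ref{s:convexity} is a
device of Demailly \cite[\S 3]{Demailly}, and Lemma \ref{l:local} is classical.
Our contribution is the use of the Poincar\'e metric for an arbitrary saturated
set and at its singular points, where the term $e^hv$ replaces thinness and
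invariance under coverings replaces the estimate of Lelong numbers.

\subsection{Organization of the article}
Section \ref{s:prelim} fixes the notation and states the theorem of \cite{DNS}
on which the definition of $\LL$ rests. Section \ref{s:positivity} contains the
first step. The local functions are constructed in Section \ref{s:poincare} and
assembled in Section \ref{s:convexity}. No result of \cite{DDK} is used without
proof.

\section{Preliminaries}\label{s:prelim}

\subsection{Normal bundle}\label{ss:normal}
Let $S$ be a compact connected complex surface, with a fixed positive definite
$(1,1)$-form $\kappa$. The foliation $\FF$ is locally defined by holomorphic
$1$-forms $\omega$ with isolated zeros, which are local frames of $N_\FF^*$. Let
$S^*$ be the complement of the finite set of singular points. Leaves are taken in
$S^*$, and $K\subset S$ is \emph{saturated} if $K\cap S^*$ is a union of leaves.
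A \emph{foliation chart} is a chart $(z,t)$ onto the bidisc $\D\times\D$ in which
we can take $\omega=dt$.

A smooth hermitian metric on $N_\FF$ is locally written $m=e^{-\varphi}|\omega|^2$
with $\varphi$ smooth. Its curvature and its transverse area form are
\[
\Theta=\ddb\varphi,\qquad v=e^{-\varphi}\,i\omega\wedge\overline\omega .
\]
Both are smooth forms on the whole of $S$, and $v\ge0$, $v\wedge v=0$. Replacing
$m$ by $e^{-u}m$ changes them into $\Theta+\ddb u$ and $e^{-u}v$. The kernel of
$v$ is the tangent line to the leaf at a regular point, and the whole tangent
space at a singular point. By compactness of the unit tangent bundle, a real
$(1,1)$-form $\alpha$ is positive on $\ker v$ over a compact set if and only if
$\alpha+Av$ is positive definite on that set for some constant $A>0$.

\subsection{Singular points}
A singular point $p$ is \emph{hyperbolic} if the two eigenvalues of a vector field
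defining $\FF$ at $p$ are nonzero and have a non real ratio. By Poincar\'e's
theorem \cite[Theorem 5.5]{IY}, $p$ is then the center of arbitrarily small
\emph{linearizing bidiscs} $U\simeq\D\times\D$, on which
\begin{equation}\label{e:linear}
\omega=x\,dy-\lambda y\,dx,\qquad\lambda\in\C\setminus\R .
\end{equation}
The two axes are the \emph{separatrices}.

\subsection{Directed harmonic currents and the limit set}
A positive $(1,1)$-current $T$ is \emph{directed} if $\langle T,v\rangle=0$. By
the Cauchy--Schwarz inequality this means that $T\wedge\omega=0$ locally, which is
the definition in \cite{DNS}. By the end of Section \ref{ss:normal}, it also means
that $T$ is nonnegative on the forms which are nonnegative on $\ker v$, which is
the definition in \cite{DDK}. The current is \emph{harmonic} if $\ddb T=0$, and its
mass is $\langle T,\kappa\rangle$. A \emph{foliation cycle} is a nonzero closed
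directed positive current.

\begin{theorem}[Dinh--Nguyen--Sibony {\cite[Theorem 1.1]{DNS}}]\label{t:DNS}
If $S$ is K\"ahler and $\FF$ satisfies $(*)$, there is exactly one directed
positive harmonic current $T$ of mass one. It is the limit of the Nevanlinna
currents of any leaf.
\end{theorem}

So $\LL=\operatorname{supp}T$ lies in the closure of every leaf. As recalled in
\cite[\S 1]{DNS}, $T$ has no mass at the singular points, and in a foliation chart
it is an average of plaques weighted by positive harmonic functions. Hence $\LL$
is saturated and contains a leaf.

\begin{lemma}\label{l:axes}
Under the assumptions of Theorem \ref{t:DNS}, let $U$ be a linearizing bidisc
centered at a singular point $p\in\LL$. Then $\LL\cap U\not\subset\{xy=0\}$.
\end{lemma}

\begin{proof}
Suppose that $\LL\cap U\subset\{xy=0\}$. A leaf $L\subset\LL$ accumulates at $p$,
so it contains one of the punctured axes. Near a point $q$ of this punctured axis,
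$\LL$ is a single plaque. Every leaf contained in $\LL$ accumulates at $q$, and so
equals $L$. Thus $\LL\cap S^*=L$. The set of points of $L$ near which $\LL$ is a
single plaque is open and closed in $L$, as one sees in foliation charts, and it
contains $q$. Therefore $L$ is a closed analytic curve in $S^*$. By the
Remmert--Stein theorem its closure is a compact curve. Integration on this curve
is a foliation cycle, contrary to $(*)$.
\end{proof}

\section{Positivity of the normal bundle along the leaves}\label{s:positivity}

In this section $S$ is K\"ahler, $\FF$ satisfies $(*)$, and $T$ is the current of
Theorem \ref{t:DNS}.

\begin{theorem}[\cite{DDK}]\label{t:positivity}
There are a metric on $N_\FF$ and a constant $A>0$ such that $\Theta+Av$ is
positive definite on $S$.
\end{theorem}

We need two lemmas. Fix a reference metric $m_0$, with associated forms $\Theta_0$
and $v_0$.

\begin{lemma}\label{l:HB}
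If $\alpha$ is a smooth real $(1,1)$-form with $\langle T,\alpha\rangle>0$, there
are a smooth real function $u$ and $A\in\R$ such that $\alpha+\ddb u+Av_0$ is
positive definite.
\end{lemma}

\begin{proof}
In the space of smooth real $(1,1)$-forms, let $F$ be the subspace of the forms
$\ddb u+Av_0$, and let $\mathcal C$ be the open convex cone of positive definite
forms. If $\alpha+F$ misses $\mathcal C$, the Hahn--Banach theorem gives a current
$R$ which is positive on $\mathcal C$ and nonpositive on $\alpha+F$. Then $R$
vanishes on $F$, so it is a nonzero directed positive harmonic current. By
uniqueness it is a positive multiple of $T$. This contradicts
$\langle R,\alpha\rangle\le0$.
\end{proof}

\begin{lemma}\label{l:stokes}
For every metric on $N_\FF$ and every smooth $(1,0)$-form $\beta$ on $S$,
\[
\Big|\int_S\db\beta\wedge v\Big|^2\le
\int_S i\beta\wedge\overline\beta\wedge v\ \cdot\int_S\Theta\wedge v .
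\]
\end{lemma}

\begin{proof}
The form $\mu=\ddb v+\Theta\wedge v$ is smooth on $S$, and
$\int_S\mu=\int_S\Theta\wedge v$ by Stokes' formula. In a foliation chart,
$v=e^{-\varphi}\,i\,dt\wedge d\overline t$, so that
\[
\db v=-\db\varphi\wedge v,\qquad
\mu=i\partial\varphi\wedge\db\varphi\wedge v\ge0 .
\]
Since $v\geq 0$, the Cauchy--Schwarz inequality gives
$|\beta\wedge\db v|^2\le(i\beta\wedge\overline\beta\wedge v)\cdot\mu$ at each point
of $S^*$, where top degree forms are identified with functions by means of a
volume form. Now $\int_S\db\beta\wedge v=\int_S\beta\wedge\db v$ by Stokes'
formula, and we conclude by the Cauchy--Schwarz inequality for integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:positivity}]
Suppose that $\langle T,\Theta_0\rangle\le0$. For $\varepsilon>0$, apply Lemma
\ref{l:HB} to $\varepsilon\kappa-\Theta_0$. The metric $m_\varepsilon=e^um_0$ then
satisfies $\Theta_\varepsilon\le\varepsilon\kappa+A_\varepsilon v_0$ for some
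constant $A_\varepsilon$. Scale it so that $\int_S\kappa\wedge v_\varepsilon=1$.
As $v_0\wedge v_\varepsilon=0$, we get
$\int_S\Theta_\varepsilon\wedge v_\varepsilon\le\varepsilon$. By Lemma
\ref{l:stokes}, $\int_S\db\beta\wedge v_\varepsilon\to0$ for every $\beta$ as
$\varepsilon\to0$. The $v_\varepsilon$ are directed positive currents of mass one,
so a subsequence converges to a current $V$ of the same kind, and $\db V=0$. Being
real, $V$ is closed. This is excluded by $(*)$.

Hence $\langle T,\Theta_0\rangle>0$, and Lemma \ref{l:HB} applies to $\Theta_0$.
The metric $e^{-u}m_0$ has the required property, after increasing $A$.
\end{proof}

\section{Transverse Poincar\'e metrics}\label{s:poincare}

\subsection{Open sets of the plane}
Let $\Omega$ be a Riemann surface all of whose components are hyperbolic. We
denote by $\theta_\Omega=\rho_\Omega\,i\,dt\wedge d\overline t$ the area form of
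its Poincar\'e metric, normalized by $\rho_\D=2(1-|t|^2)^{-2}$. Then
\begin{equation}\label{e:curvature}
\ddb\log\rho_\Omega=\theta_\Omega .
\end{equation}
Holomorphic maps decrease these forms, and coverings preserve them.

\begin{lemma}\label{l:local}
Let $\Omega\subset\C$ be an open set omitting at least two points, let
$\xi\in\C\setminus\Omega$, and let $\Delta$ be an open neighborhood of $\xi$. As
$t\in\Omega$ tends to $\xi$,
\[
\rho_\Omega(t)\to+\infty\qquad\text{and}\qquad
\rho_{\Omega\cap\Delta}(t)/\rho_\Omega(t)\to1 .
\]
\end{lemma}

\begin{proof}
Let $t_n\to\xi$ in $\Omega$, and let $f_n:\D\to\Omega$ be a universal covering of
the component of $t_n$, with $f_n(0)=t_n$. By Montel's theorem the $f_n$ form a
normal family. They omit $\xi$, so by Hurwitz's theorem they converge locally
uniformly to the constant $\xi$. Hence
$\rho_\Omega(t_n)=2|f_n'(0)|^{-2}\to+\infty$. Given $r<1$, we have
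$f_n(r\D)\subset\Omega\cap\Delta$ for large $n$, and the Schwarz lemma gives
$\rho_\Omega(t_n)\le\rho_{\Omega\cap\Delta}(t_n)\le r^{-2}\rho_\Omega(t_n)$.
\end{proof}

\subsection{Poincar\'e functions}
From now on, $K$ and the metric on $N_\FF$ are as in Theorem \ref{t:criterion}.
Limits at points of $K$ are taken from within $S\setminus K$.

\begin{definition}\label{d:poincare}
Let $U\subset S$ be an open set whose singular points all belong to $K$. A
function $h:U\setminus K\to\R$ is a \emph{Poincar\'e function} on $U$ if, for every
regular point of $U$, there are a neighborhood $W\subset U$, a holomorphic
submersion $t:W\to\C$ defining $\FF$, and an open set $\Omega\subset\C$ omitting
at least two points, such that
\[
W\setminus K=t^{-1}(\Omega)\qquad\text{and}\qquad
e^hv=t^*\theta_\Omega\ \text{ on }W\setminus K .
\]
\end{definition}

\begin{lemma}\label{l:properties}
Let $h$ and $h'$ be Poincar\'e functions on $U$ and $U'$. Then
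\begin{enumerate}
\item $h$ is smooth and $\ddb h=\Theta+e^hv$;
\item $h\to+\infty$ at every regular point of $K\cap U$;
\item $h-h'\to0$ at every regular point of $K\cap U\cap U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $W$, write $v=e^{-\varphi}\,i\,dt\wedge d\overline t$. Then
$h=\varphi+\log\rho_\Omega(t)$, so (1) follows from \eqref{e:curvature} and (2)
from Lemma \ref{l:local}.

For (3), let $(t,\Omega)$ and $(t',\Omega')$ correspond to $h$ and $h'$ near the
given point. On a small enough neighborhood $W$ we have $t'=g\circ t$, where $g$ is
a biholomorphism from $\Delta=t(W)$ onto $\Delta'=t'(W)$. It maps
$\Omega\cap\Delta=t(W\setminus K)$ onto $\Omega'\cap\Delta'=t'(W\setminus K)$.
Hence $t^*\theta_{\Omega\cap\Delta}=t'^*\theta_{\Omega'\cap\Delta'}$. By Lemma
\ref{l:local}, the ratios of this form to $e^hv$ and to $e^{h'}v$ both tend
to~$1$.
\end{proof}

\begin{proposition}\label{p:existence}
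Every foliation chart $U$, and every linearizing bidisc $U$ centered at a singular
point of $K$, carries a Poincar\'e function which tends to $+\infty$ at all points
of $K\cap U$.
\end{proposition}

\begin{proof}
In a foliation chart, $U\setminus K=t^{-1}(\Omega)$ for an open set
$\Omega\subset\D$, and we define $h$ by $e^hv=t^*\theta_\Omega$.

Now let $U$ be a linearizing bidisc centered at $p\in K$, with $\omega$ as in
\eqref{e:linear}. Put $U^*=U\setminus\{xy=0\}$ and consider the submersion
\[
I=\log y-\lambda\log x:\ U^*\longrightarrow E=\C/2\pi i(\Z+\lambda\Z),
\qquad dI=\frac{\omega}{xy}.
\]
Exchanging $x$ and $y$ replaces $\lambda$ by $1/\lambda$ and $I$ by $-I/\lambda$,
so the two axes play the same role. The fiber of $I$ through $(x,y)$ consists of
the points $(xe^\zeta,ye^{\lambda\zeta})$ that lie in $U$. The corresponding
$\zeta$ form a convex set, so each fiber is contained in a leaf. For $w\in\C$ and
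$x\in\D\setminus\{0\}$, the points
\[
\big(x,\ e^{w+\lambda\log x}e^{2\pi i\lambda n}\big)
\]
tend to $(x,0)$ either as $n\to+\infty$ or as $n\to-\infty$, because
$|e^{2\pi i\lambda}|\ne1$. Those which lie in $U$ are mapped by $I$ to the class
of $w$. So $I$ is onto, and the closure of each fiber contains both axes.

It follows that $K\cap U^*=I^{-1}(\Lambda)$ for a closed set $\Lambda\subset E$.
By assumption (1) of Theorem \ref{t:criterion}, $\Lambda$ is not empty. Hence $K$
contains both axes, and the components of $E\setminus\Lambda$ are hyperbolic. We
define $h$ on $U\setminus K=I^{-1}(E\setminus\Lambda)$ by
\[
e^hv=I^*\theta_{E\setminus\Lambda}.
\]

Let us check Definition \ref{d:poincare} at a regular point of $U$, possibly on an
axis. By symmetry we may assume that $x\ne0$ there. On a small neighborhood $W$,
a branch of $t=yx^{-\lambda}$ is a submersion defining $\FF$. Outside
$\{t=0\}\subset K$ we have $I=P\circ t$, where $P=\log:\C^*\to E$ is a covering.
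The open set $\Omega=P^{-1}(E\setminus\Lambda)$ omits $0$ and $P^{-1}(\Lambda)$,
and $W\setminus K=t^{-1}(\Omega)$. Since $P:\Omega\to E\setminus\Lambda$ is a
covering, $P^*\theta_{E\setminus\Lambda}=\theta_\Omega$. Thus
$e^hv=t^*\theta_\Omega$, as required.

By Lemma \ref{l:properties}, it only remains to see that $h\to+\infty$ at $p$.
Write $\theta_{E\setminus\Lambda}=\rho\,i\,dw\wedge d\overline w$ in the flat
coordinate $w$ of $E$. The function $\rho$ is continuous and positive. It tends to
$+\infty$ at $\Lambda$, by Lemma \ref{l:local} applied to the preimage of
$E\setminus\Lambda$ in $\C$. As $E$ is compact, $\log\rho$ is bounded below. With
$v=e^{-\varphi}\,i\omega\wedge\overline\omega$ and $\varphi$ smooth on $U$, we
obtain
\[
h=\varphi+\log\rho(I)-\log|xy|^2\longrightarrow+\infty
\qquad\text{as }(x,y)\to0 .\qedhere
\]
\end{proof}

\section{Convexity of the complement: proofs of Theorems \ref{t:main} and
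\ref{t:criterion}}\label{s:convexity}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Cover $K$ by open sets $U_1,\dots,U_n$, consisting of foliation charts and of one
linearizing bidisc for each singular point of $K$. For $j\ne k$, the intersection
$U_j\cap U_k$ contains no singular point. Let $h_j$ be the Poincar\'e function on
$U_j$ given by Proposition \ref{p:existence}. Choose smooth real functions $\chi_j$
with compact supports $K_j\subset U_j$, such that $\sum_j\chi_j^2\ge1$ near $K$.

By assumption (2) and Section \ref{ss:normal}, there are $A,c>0$ such that
$\Theta+Av\ge c\kappa$ near $K$. Choose $C>0$ such that
\[
2\chi_j\,\ddb\chi_j-2i\partial\chi_j\wedge\db\chi_j\ge-C\kappa
\qquad\text{for all }j,
\]
and then $N$ such that $Nc>2nC$. We claim that the smooth nonnegative function
\[
\psi=\sum_{j=1}^n\chi_j^2\,e^{Nh_j}:\ S\setminus K\longrightarrow\R,
\]
whose $j$-th term is extended by zero outside $K_j$, is an exhaustion and is
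strictly plurisubharmonic near $K$.

Since the $K_j$ are compact, $h_j\to+\infty$ uniformly on $K_j$ as we approach
$K$. For the same reason, Lemma \ref{l:properties}(3) shows that $h_j-h_k\to0$
uniformly on $K_j\cap K_k$. So $K$ has an open neighborhood $\mathcal V$ such that,
on $\mathcal V\setminus K$, we have $\sum_j\chi_j^2\ge1$, $\Theta+Av\ge c\kappa$,
and
\[
e^{h_j}\ge A\ \text{ on }K_j,\qquad
e^{Nh_j}\le2e^{Nh_k}\ \text{ on }K_j\cap K_k .
\]
By Lemma \ref{l:properties}(1), $\ddb h_j\ge c\kappa$ on
$K_j\cap\mathcal V\setminus K$.

For smooth real functions $\chi$ and $f$, and with
$\gamma=\chi\,\partial f+2\partial\chi$, one has the identity
\[
\ddb(\chi^2e^f)=e^f\big(\chi^2\,\ddb f+i\gamma\wedge\overline\gamma
+2\chi\,\ddb\chi-2i\partial\chi\wedge\db\chi\big).
\]
Fix $q\in\mathcal V\setminus K$, and put $J=\{j:q\in K_j\}$ and
$a=\min_{j\in J}e^{Nh_j(q)}$. Then $a\le e^{Nh_j(q)}\le2a$ for $j\in J$. Apply the
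identity to $\chi_j$ and $Nh_j$, and discard the nonnegative term
$i\gamma\wedge\overline\gamma$. At the point $q$ this gives
\[
\ddb\psi\ \ge\ \sum_{j\in J}e^{Nh_j}\big(Nc\,\chi_j^2-C\big)\kappa
\ \ge\ a\,(Nc-2nC)\,\kappa\ >\ 0 .
\]
Thus $\psi$ is strictly plurisubharmonic outside the compact set
$S\setminus\mathcal V$. Moreover $\psi(q)\ge a$, and $a\to+\infty$ as $q$
approaches $K$. Hence $\psi$ is an exhaustion of $S\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:criterion} to $K=\LL$. Assumption (1) holds by $(*)$ and
Lemma \ref{l:axes}, and assumption (2) by Theorem \ref{t:positivity}. So
$S\setminus\LL$ is strongly pseudoconvex, and therefore a modification of a Stein
space.
\end{proof}

\end{document}
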